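\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fus}{\circledast}
\newcommand{\spq}{/\!\!/}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{plaincor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\begin{document}

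\title[Universality of Stokes Data]
{Universality of the Symplectic Geometry\\ of Stokes Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to scale, which smooth affine symplectic varieties are
closed symplectic subvarieties of a space of monodromy/Stokes data. The
only condition is that the symplectic form be a rational combination of
forms $\dlog f\wedge\dlog f'$, with $f,f'$ rational functions. The genus
and the pole orders may be prescribed in advance; for example one pole of
order three on the sphere is enough. For rationally connected varieties
the condition becomes one on poles and periods, giving an analogue of the
embedding theorems of Kodaira and Tischler. If the Picard group is
torsion one may instead fix any simple structure group of rank at least
two and let the pole order grow.
\end{abstract}

\maketitle

\section{Introduction}

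Alekseev--Malkin--Meinrenken \cite{AMM} and Boalch \cite{B1} build the
spaces of monodromy and Stokes data of meromorphic connections from a
short list of affine varieties. There is a double $\bD=G\times G$ for
each handle of the surface, a conjugacy class for each simple pole, and
a space $\cC\cong(G\times(U_+\times U_-)^{k-1})/T$ for each pole of order
$k\ge2$. Fusion and reduction then yield
\begin{equation}\label{eq: M}
\cM=(\bD\fus\cdots\fus\bD\fus\cC_1\fus\cdots\fus\cC_m)\spq G .
\end{equation}
If there are $g$ handles and the poles have orders $k_1,\dots,k_m$ we
call $\cM$ a {\em character variety of type} $(g;k_1,\dots,k_m)$. It also
depends on a formal monodromy at each pole. An open subset $\cM^\circ$
carries an algebraic symplectic form $\omega_\cM$. If $G=\GL_n(\IC)$ and
the formal monodromies are generic then $\cM^\circ=\cM$ is smooth and
affine.

Our purpose is to find out which symplectic varieties occur inside these
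spaces. Say that a regular two-form $\omega$ on a smooth variety $Y$ is
{\em of $K_2$ type} if
\begin{equation}\label{eq: type}
\omega=\sum_j r_j\,\frac{df_j}{f_j}\wedge\frac{df'_j}{f'_j}
\qquad\text{with } r_j\in\IQ,\quad f_j,f'_j\in\IC(Y)^*.
\end{equation}
The functions are allowed zeros and poles on $Y$, so that this is a
birational condition. Fock and Goncharov \cite{FG} found that the
two-forms on moduli spaces of local systems have this shape. We will
prove the converse.

\begin{thmA}
Fix a type $(g;k_1,\dots,k_m)$ with $m\ge1$ and $2g-2+\sum k_i>0$. Let
$\omega$ be a regular two-form on a smooth connected complex affine
variety $Y$. The following are equivalent.

1). The form $\omega$ is of $K_2$ type.

2). A positive integer multiple of $\omega$ is the pullback of
$\omega_\cM$ along a morphism $Y\to\cM^\circ$, for some character variety
of some type and some reductive group.

3). There is a character variety $\cM$ of the fixed type, for a group
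$\GL_n(\IC)$ and with generic formal monodromies, and a closed embedding
$$\iota:Y\hookrightarrow\cM,\qquad \iota^*\omega_\cM=N\omega,$$
where $N$ is a positive integer.
\end{thmA}

(The invariant pairing is always normalised to be a rational multiple of
a trace form. For the types excluded by the inequality, $\cM$ has at most
one point.)

For example, in type $(0;3)$ one has
$$\cM=\{(S_1,\dots,S_4)\in(U_+\times U_-)^2\ \vert\
S_4S_3S_2S_1h=1\}/T$$
with $h$ a fixed diagonal matrix. Up to scale, these varieties contain
every smooth affine symplectic cluster variety. They also contain each
component of every generic $\GL_n$ character variety, whatever its genus
and poles. The same holds for the tame character varieties of the
one-holed torus, or of the three-holed sphere.

For a large class of varieties the condition \eqref{eq: type} can be read
off at infinity.

\begin{plaincor}
Suppose $Y$ is the complement of a simple normal crossing divisor
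$\bigcup D_i$ in a smooth rationally connected projective variety. Then
the conditions of Theorem A hold if and only if $\omega$ has logarithmic
poles along $\bigcup D_i$ and all the periods of the one-forms
$\operatorname{Res}_{D_i}\omega$ lie in $2\pi i\,\IQ$.
\end{plaincor}

Thus character varieties play the role for logarithmic symplectic forms
that projective spaces play for integral real symplectic forms in the
theorem of Tischler \cite{Ti} (cf.\ also \cite{NR}).

In Theorem A the surface is fixed and the group grows. Irregular
singularities give a second direction in which to grow.

\begin{thmB}
Let $G$ be simple and simply connected of rank at least two. Let $Y$ be a
smooth connected affine variety whose Picard group is torsion, and let
$\omega$ be a regular two-form of $K_2$ type on $Y$. Then for some $k$
there is a closed embedding $\iota$ of $Y$ into the $G$-character variety
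of type $(0;k)$ with trivial formal monodromy, such that
$\iota(Y)\subset\cM^\circ$ and $\iota^*\omega_\cM$ is a positive integer
multiple of $\omega$.
\end{thmB}

The proofs rest on the observation that a family of Stokes data is a
relation between unitriangular matrices, which is also how Milnor defines
an element of $K_2$. The quasi-Hamiltonian two-form of the family is the
logarithmic derivative of that element (Section \ref{sn: words}). This
gives a long relation with prescribed two-form (Section
\ref{sn: relations}), the zeros and poles of the functions in
\eqref{eq: type} being absorbed by the formal monodromy. The long relation
is then folded into a short one in a larger group (Section
\ref{sn: embed}).

The implication from 2) to 1) is essentially known, cf.\
\cite{FG,GS,Sa}, and we include a short proof. Viewing fusion as
multiplication in a central extension by two-forms is an idea taken from
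\v Severa \cite{Se}. The folding is modelled on the way Dennis and
Vaserstein \cite{DV} bound the number of triangular factors of a large
matrix. The nearest earlier results that we know in the direction of 3)
are the universality theorem for quivers of Fomin--Igusa--Lee \cite{FIL},
and the unfolding maps from wild to tame character varieties of
Hiroe--Yamakawa \cite{HY}.

We obtain no bounds for $n$, $k$ or $N$, and we claim no compatibility
with the de Rham or hyperk\"ahler structures on $\cM$. Nor do we settle a
previously posed conjecture. In particular we do not prove a period
criterion for arbitrary $Y$; by Theorem A this would amount to a case of
Beilinson's Hodge conjecture (see Section \ref{sn: periods}).

\section*{Notation/Conventions}

All varieties are complex. $Y$ is smooth, connected and affine of
dimension $d\ge1$, with coordinate ring $A$ and function field $F$.

$G$ is a connected reductive group, $T$ a maximal torus and $U_\pm$ the
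unipotent radicals of two opposite Borel subgroups containing $T$. The
pairing $(\,,)$ on the Lie algebra is a nonzero rational multiple of the
trace form of a faithful representation. For $\GL_n$ it is the usual trace
form, and $T,U_+,U_-$ are the diagonal, upper unitriangular and lower
unitriangular matrices. We write $\theta=g^{-1}dg$ and
$\overline\theta=(dg)g^{-1}$, and $\eta=\frac16(\theta^3)$ for the Cartan
three-form. Signs are as in \cite{B1}.

The Steinberg group $\St(R)$ of a ring $R$ has generators $x_{ij}(r)$, and
$K_2(R)$ is the kernel of $\St(R)\to\GL(R)$. For a field it is generated
by the symbols $\{f,f'\}$. The tame symbol along a prime divisor $E$ is
written $\partial_E:K_2(F)\to\IC(E)^*$. For all this see \cite{Mi}.

\section{Quasi-Hamiltonian Words}\label{sn: words}

First we recall the spaces \eqref{eq: M}. Fix $h\in T$, the formal
monodromy. For $k\ge2$ a point of $\cC$ is a tuple
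$(C,S_1,\dots,S_{2k-2})$ with $C\in G$, $S_{\rm odd}\in U_+$ and
$S_{\rm even}\in U_-$, taken modulo $(C,S_j)\sim(tC,tS_jt^{-1})$ for
$t\in T$. Its moment map is
$$\mu=C^{-1}S_{2k-2}\cdots S_1hC .$$
For $k=1$ we let $\cC$ be the conjugacy class of $h$, and use the same
formula with no $S_j$. Then $\cM$ is the affine quotient by $G$ of the
variety
\begin{equation}\label{eq: relation}
[a_1,a'_1]\cdots[a_g,a'_g]\,\mu_1\cdots\mu_m=1,\qquad (a_j,a'_j)\in\bD .
\end{equation}
The subset $\cM^\circ$ consists of the closed orbits whose stabiliser is
the centre of $G$. Over it the two-form of the fusion product descends to
$\omega_\cM$ \cite{AMM,B1}.

For $\GL_n$ the formal monodromies $h_1,\dots,h_m$ are {\em generic} if,
whenever $0<r<n$ and $r$ of the diagonal entries of each $h_i$ are
selected, the product of all the selected entries differs from $1$ (cf.\
\cite{B2}). In that case $\cM^\circ=\cM$. Indeed if a non-scalar matrix
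fixed a solution of \eqref{eq: relation}, then the determinant of
\eqref{eq: relation} on one of its eigenspaces would be such a product.
So all stabilisers are central. All orbits then have the same dimension,
and so are closed.

Given a smooth variety, let $\wh G$ be the set of pairs $(x,\alpha)$,
where $x$ is a map from the variety to $G$ and $\alpha$ is a two-form on
it. The fusion formula
\begin{equation}\label{eq: law}
(x,\alpha)(x',\alpha')=(xx',\ \alpha+\alpha'+\kappa(x,x')),\qquad
\kappa(x,x')=-\tfrac12(x^*\theta,x'^*\overline\theta),
\end{equation}
makes $\wh G$ a group in which the pairs $(1,\alpha)$ are central. Put
$\wh x=(x,0)$; its inverse is $(x^{-1},0)$. The identity
$(xx')^*\eta=x^*\eta+x'^*\eta+d\kappa(x,x')$ shows that the pairs with
$d\alpha=x^*\eta$ form a subgroup. For block diagonal matrices $\kappa$ is
the sum of the contributions of the blocks.

\begin{lem}\label{lem: split}
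One has $\wh x\,\wh{x'}=\wh{xx'}$ if one of $x,x'$ is constant, or if both
take values in a parabolic subgroup and one of them has constant Levi
component.
\end{lem}

\begin{proof}
The first case is clear. In the second, one argument of the pairing in
\eqref{eq: law} lies in the nilradical, which is orthogonal to the whole
parabolic subalgebra.
\end{proof}

In particular $\wh p\,\wh x\,\wh p^{\,-1}=\wh{pxp^{-1}}$ if $p$ is block
diagonal and $x$ is block unitriangular. The same holds if $p$ is diagonal
and $x$ is triangular with constant diagonal.

\begin{lem}\label{lem: word}
On the variety \eqref{eq: relation} the two-form $\omega$ of the fusion
product is given by
\begin{equation}\label{eq: word}
(1,\omega)=\prod_{j=1}^g\,[\wh{a_j},\wh{a'_j}]\
\prod_{i=1}^m\ \wh C_i^{-1}\,\wh S_{i,2k_i-2}\cdots\wh S_{i,1}\,
\wh h_i\,\wh C_i .
\end{equation}
\end{lem}

\begin{proof}
Since \eqref{eq: law} is the fusion rule it is enough to treat each
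factor. Expanding the commutator gives the two-form of the double in
\cite{AMM}, with the overall change of sign used in \cite{B1}. For $k=1$
we get $\frac12(C^*\overline\theta,h\,C^*\overline\theta\,h^{-1})$, which
is the form of the conjugacy class.

For $k\ge2$ the form of \cite{B1} is
$$\tfrac12(D_{k-1}^*\overline\theta,E_{k-1}^*\overline\theta)+
\tfrac12\sum_{j=1}^{k-1}\bigl((D_j^*\theta,D_{j-1}^*\theta)-
(E_j^*\theta,E_{j-1}^*\theta)\bigr).$$
Here $D_j=d_j\cdots d_1C$ and $E_j=e_j\cdots e_1C$, where
$d_j=\epsilon^{-j}S_{2k-1-j}^{-1}\epsilon^{j-1}$,
$e_j=\epsilon^{j+2-2k}S_j\epsilon^{2k-1-j}$, and $\epsilon\in T$ is a
constant with $\epsilon^{2k-2}=h$. Now
$$-\tfrac12(E_j^*\theta,E_{j-1}^*\theta)=\kappa(e_j,E_{j-1}),$$
and similarly for $D_j$, while the first term is
$\kappa(D_{k-1}^{-1},E_{k-1})$. So the form is the second component of
$\wh C^{-1}\wh d_1^{\,-1}\cdots\wh d_{k-1}^{\,-1}\,
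\wh e_{k-1}\cdots\wh e_1\wh C$. By Lemma \ref{lem: split} the powers of
$\epsilon$ may be cancelled in this product, which leaves the stated word.
\end{proof}

Each defining relation of the Steinberg group involves only matrices that
are upper unitriangular for a single ordering of the basis. By Lemma
\ref{lem: split}, sending each generator to the lift $\wh x$ of its
elementary matrix $x$ therefore defines a homomorphism $\rho$ from
$\St(A)$ to $\wh{\GL}$, and likewise over $F$. It maps $K_2$ to the
two-forms. The symbol $\{f,f'\}$ is the commutator of lifts of
$\diag(f,f^{-1},1)$ and $\diag(f',1,f'^{-1})$, so \eqref{eq: law} gives
\begin{equation}\label{eq: rho}
\rho\{f,f'\}=-\dlog f\wedge\dlog f'.
\end{equation}
Thus $\omega$ is of $K_2$ type if and only if a positive multiple of it
lies in $\rho(K_2(F))$.

\begin{prop}\label{prop: necessary}
If $a_j,a'_j,C_i,S_{i,j}$ solve \eqref{eq: relation} over $F$ then the
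form \eqref{eq: word} has the shape \eqref{eq: type}. Moreover 2) implies
1) in Theorem A.
\end{prop}

\begin{proof}
Order a weight basis of the representation defining $(\,,)$ so that
$U_\pm$ are triangular. This reduces the first claim to $G=\GL_n$. Now add
two diagonal entries to each matrix $x$. For $x=a_j$ or $C_i$ add
$(\det x^{-1},1)$, for $x=a'_j$ or $h_i$ add $(1,\det x^{-1})$, and for the
Stokes multipliers add $(1,1)$. Since $\prod\det h_i=1$ this changes
neither the relation nor the form, and all the matrices now lift to
$\St(F)$.

Lift each Stokes multiplier as a product of generators on its own side of
the diagonal, and lift $h_i$ to $\St(\IC)$. Then $\rho$ takes these lifts
to $\wh S_{i,j}$ and $\wh h_i$. For the other matrices $\rho$ of a lift
agrees with $\wh x$ up to a central element, which cancels in
\eqref{eq: word}. Hence the form lies in $\rho(K_2(F))$.

Given $Y\to\cM^\circ$, the generic point of $Y$ lifts to such a solution
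over a finite Galois extension $F'$ of $F$. So over $F'$ a positive
multiple of the pulled back form is $\rho(\xi)$ with $\xi\in K_2(F')$. The
product of the Galois conjugates of $\xi$ is the image of its transfer to
$K_2(F)$. Applying $\rho$ to this product proves 1).
\end{proof}

\section{Triangular Relations}\label{sn: relations}

\begin{defn}
Let $V=L_1\oplus\cdots\oplus L_r$ be a sum of line bundles on $Y$. A
{\em triangular relation} on $V$ is a sequence $b_1,\dots,b_l$ of
automorphisms, each upper or lower triangular with constant diagonal, such
that $b_l\cdots b_1=1$. Its {\em two-form} $\omega$ is defined, in local
trivialisations of the $L_a$, by
$$\wh b_l\cdots\wh b_1=(1,\omega).$$
Its {\em eigenvalues} are the numbers $\lambda_a=\prod_i(b_i)_{aa}$.
\end{defn}

By the remark after Lemma \ref{lem: split} the two-form does not depend on
the trivialisations, so it is a regular form on $Y$. It is unchanged by
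adding summands on which the $b_i$ act trivially. Concatenating relations
adds their forms, and inverting a relation changes the sign.

We will use two facts about higher Chow groups \cite{Bl,Le}, valid for any
smooth connected quasi-projective variety $X$.

\smallskip
\noindent(K1). The Chern character is a natural multiplicative isomorphism
$$K_q(X)\otimes\IQ\ \cong\ \bigoplus_r\CH^r(X,q)\otimes\IQ .$$

\noindent(K2). Consider the complex given by tame symbols and divisors,
$$K_2(\IC(X))\longrightarrow\bigoplus_E\IC(E)^*\longrightarrow
\{\text{cycles of codimension two}\}.$$
The kernel of the first map is the image of $\CH^2(X,2)$. The middle
cohomology is $\CH^2(X,1)$, and a constant $c$ on $E$ represents the
product of $c\in\CH^1(X,1)$ with $[E]$.
\smallskip

Together these imply that an element of $K_2(F)$ whose tame symbols on $Y$
are all trivial has a positive power in the image of $K_2(A)$.

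\begin{prop}\label{prop: exists}
If $\omega$ is regular and of $K_2$ type, then a positive multiple of
$\omega$ is the two-form of a triangular relation on a bundle
$L_1\oplus\cdots\oplus L_r\oplus\cO^s$. One can arrange that no product
$\prod_{a\in I}\lambda_a$ with $\emptyset\ne I\subset\{1,\dots,r\}$ is a
root of unity.
\end{prop}

\begin{proof}
We may assume $\omega=\rho(\xi)$ with $\xi\in K_2(F)$. By \eqref{eq: rho}
the residue of $\omega$ along a prime divisor $E\subset Y$ is
$\pm\dlog\partial_E\xi$. Since $\omega$ is regular, each $\partial_E\xi$
is a constant. Almost all of these constants are $1$, so after replacing
$\xi$ by a power they generate a free abelian group of finite rank. Let
$c_1,\dots,c_v$ be a basis. Then there are divisors $D_1,\dots,D_v$ on $Y$
with
\begin{equation}\label{eq: tame}
\partial_E\xi=\prod_j c_j^{\,\ord_ED_j}\qquad\text{for all }E.
\end{equation}

Lemma \ref{lem: tame} in the appendix provides a triangular relation whose
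eigenvalues have the stated property, and whose two-form is $\rho(\xi')$,
where $\xi'$ has the same tame symbols as $\xi^M$ for some $M>0$. Hence
some power $(\xi^M/\xi')^e$ with $e>0$ comes from $K_2(A)$. By definition
an element of $K_2(A)$ is a relation between elementary matrices over $A$,
and $\rho$ of the element is the two-form of the relation. Place this
relation on the trivial summand, increasing $s$ if necessary, and
concatenate it with $e$ copies of the first relation. The resulting form
is $eM\omega$, and $\lambda_1,\dots,\lambda_r$ have been replaced by their
$e$th powers.
\end{proof}

Write $p_i=b_i\cdots b_1$ for the partial products of a relation, so that
$p_0=p_l=1$. Diagonal entries of endomorphisms of $V$ are functions on
$Y$.

\begin{lem}\label{lem: prepare}
The relation in Proposition \ref{prop: exists} may be modified, without
changing its two-form, so that the following hold.

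1). The diagonal entries of the $p_i$ generate the $\IC$-algebra $A$, and
so do those of the $p_i^{-1}$.

2). The last factor $b_l$ is diagonal.

3). The numbers $(b_i)_{aa}$ are pairwise distinct, and no product of a
nonempty proper subset of them is a root of unity.
\end{lem}

\begin{proof}
Take $s\ge2$, and use the indices $1,2$ here for two trivial summands. For
each $f$ in a finite set of generators of $A$, append the relation
$$x_{21}(1),\quad x_{12}(f),\quad x_{12}(-f),\quad x_{21}(-1).$$
Its form is zero. Its second partial product is
$\left(\begin{smallmatrix}1+f&f\\1&1\end{smallmatrix}\right)$, with inverse
$\left(\begin{smallmatrix}1&-f\\-1&1+f\end{smallmatrix}\right)$. This
gives 1).

Next choose a very general diagonal matrix $h'\in\SL_s(\IC)$. Append a
constant relation on $\cO^s$ consisting of $h'$ and elementary matrices.
Its form is zero too. Suppose that the product of the eigenvalues over
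some set of summands is now a root of unity. By the choice of $h'$ the set
contains all or none of the summands of $\cO^s$. The product of all the
eigenvalues is $1$, so after passing to the complement we may assume it
contains none. It is then empty by Proposition \ref{prop: exists}.

Finally append the factor $1$, and replace $b_i$ by $t_ib_it_{i-1}^{-1}$,
where $t_0=t_l=1$ and $t_1,\dots,t_{l-1}$ are very general constant
diagonal matrices. The form is unchanged by Lemma \ref{lem: split}. The
partial products become $t_ip_i$, so 1) and 2) hold. The ratio of two of
the numbers $(b_i)_{aa}$ is a nonconstant monomial in the entries of the
$t_i$. So is the product over a set of pairs $(i,a)$, unless for each $a$
the set contains all or none of these pairs. In that case the product is a
product of eigenvalues, and these were dealt with above. This proves 3).
\end{proof}

\section{Embeddings}\label{sn: embed}

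We now prove that 1) implies 3) in Theorem A. Since 3) clearly implies 2),
this will complete the proof.

Take a relation as in Lemma \ref{lem: prepare}, with two-form $N\omega$.
On $V^{\oplus l}$, whose rank will be $n$, define the block matrices
$$B=\diag(b_1,\dots,b_l),\quad P=\diag(p_1,\dots,p_l),\quad
Z=E_{1l}-\sum_{i<l}E_{i+1,i}.$$
Here $E_{ij}$ now denotes the identity map from the $j$th copy of $V$ to
the $i$th. Order the line summands block by block, reversing the order
inside the $i$th block if $b_i$ is not upper triangular. Then $B$ is upper
triangular. Its diagonal part $h$ is constant and has distinct entries.

The signed cyclic shift $Z$ has finite order and
$ZPZ^{-1}=\diag(p_0,\dots,p_{l-1})$. Therefore $BZPZ^{-1}=P$. Working in
local trivialisations of the summands of $V$ we also have
$$\kappa(B,ZPZ^{-1})=\sum_i\kappa(b_i,p_{i-1})=N\omega .$$
As $Z$ is constant, this says that
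\begin{equation}\label{eq: fold}
\boxed{\ \ \wh B\,\wh Z\,\wh P\,\wh Z^{-1}\wh P^{-1}=(1,N\omega).\ \ }
\end{equation}
The right-hand side is central, so the factors may be permuted cyclically.

To obtain Stokes multipliers we factorise $Z=R_3R_2R_1$, where
$$R_1=1+\sum_{i<l}E_{il},\qquad R_2=1-\sum_{i<l}E_{i+1,i},\qquad
R_3=\sum_{i\le j}E_{ij}.$$
Indeed $R_2R_1$ sends $e_i$ to $e_i-e_{i+1}$ for $i<l$ and sends $e_l$ to
$e_1$, while $R_3$ sends these vectors to $-e_{i+1}$ and $e_1$. The
matrices $R_j'=PR_jP^{-1}$ are block unitriangular like the $R_j$, and
$\wh{R'_j}=\wh P\wh R_j\wh P^{-1}$.

Number the poles so that $k_1\ge k_2\ge\cdots$. There are four cases. In
each we list some of the data in \eqref{eq: relation}; all the remaining
matrices and formal monodromies are taken to be $1$.

\smallskip
\noindent{\em Case (a): $g\ge1$.} Take $(a_1,a_1')=(Z,P)$ and $\mu_1=B$,
with formal monodromy $h$. If $k_1\ge2$ this means $S_1h=B$. If $k_1=1$
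write $B=C^{-1}hC$ with $C$ upper unitriangular, as is possible because
$h$ has distinct entries.

\smallskip
\noindent{\em Case (b): $g=0$, $k_1=1$.} Then $m\ge3$. Take $\mu_1=B$ as
in (a), $\mu_2=Z$ and $\mu_3=PZ^{-1}P^{-1}$.

\smallskip
\noindent{\em Case (c): $g=0$, $k_1=2$.} Then $m\ge2$. At the first pole
take
$$S_2=R_2,\qquad S_1h=R_1BR_3,\qquad C=(BR_3)^{-1},$$
so that $\mu_1=BZ$. Take $\mu_2=PZ^{-1}P^{-1}$. If $k_2=1$ this lies in
the class of $Z^{-1}$. If $k_2=2$ it is given by $S_2=R_2^{-1}$,
$S_1=R_3^{-1}R_1^{-1}$ and $C=R_1P^{-1}$.

\smallskip
\noindent{\em Case (d): $g=0$, $k_1\ge3$.} At the first pole take
$$S_4=R_2,\quad S_3=R_1(R_1')^{-1},\quad S_2=(R_2')^{-1},\quad
S_1h=(R_3')^{-1}BR_3 .$$

\smallskip
In every case Lemma \ref{lem: split} identifies the word \eqref{eq: word}
with a cyclic permutation of \eqref{eq: fold}. So \eqref{eq: relation}
holds and the two-form is $N\omega$. The first formal monodromy is $h$ and
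all the others have finite order, so they are generic by Lemma
\ref{lem: prepare}.

A change of local trivialisation conjugates $B$ and $P$ by a diagonal
matrix $\diag(t,\dots,t)$, which commutes with $Z$ and the $R_j$. It
therefore does not move the point of $\cM$. Hence the local maps glue to a
morphism $\iota:Y\to\cM$ with $\iota^*\omega_\cM=N\omega$.

It remains to see that the regular functions on $\cM$ pull back onto $A$.
By Lemma \ref{lem: prepare} it is enough to recover the diagonal entries
of the $p_i$, or those of the $p_i^{-1}$, for $0<i<l$.

In cases (a) and (b), let $\pi_a$ be the projection onto the $a$th line of
the last block. It is a polynomial in $B$ with constant coefficients,
since $b_l$ is diagonal and the eigenvalues of $B$ are distinct constants.
The last block of $Z^{-i}(BZ)^i=Z^{-i}PZ^iP^{-1}$ is $p_i$. Thus
$$(p_i)_{aa}=\tr\bigl(\pi_aZ^{-i}(BZ)^i\bigr),$$
and the right-hand side is the pullback of an invariant function.

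In case (c) we have $S_1hS_2=R_1PZP^{-1}R_1^{-1}$. The last diagonal block
of its $i$th power is $\pm p_{l-i}^{-1}$. The diagonal entries of
$(S_1hS_2)^i$ are $T$-invariant, so they are functions on $\cM$.

In case (d) the $(i,l)$ block of $S_3$ is $1-p_i$, and the $(l,i)$ block of
$S_4^{-1}$ is $1$. So $1-(p_i)_{aa}$ is the product of an entry of $S_3$
with the transposed entry of $S_4^{-1}$, which is again $T$-invariant.

Thus $\iota$ is a closed embedding, and Theorem A is proved.\qed

\section{Periods}\label{sn: periods}

Here we deduce the Corollary, using the decomposition of the diagonal of
Bloch and Srinivas \cite{BS}. The link between forms of $K_2$ type and
decomposable classes in $\CH^2(X,1)$ is discussed in \cite{JL}. Let $X$
denote the compactification of $Y$.

\begin{proof}[Proof (of the Corollary)]
A form $\rho(\xi)$ has at most a logarithmic pole along each prime divisor
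$E$ of $X$, with residue $\pm\dlog\partial_E\xi$. So the conditions are
necessary.

Conversely, after scaling $\omega$ we may suppose that the periods of the
residues lie in $2\pi i\,\IZ$. Each residue is a closed logarithmic
one-form, so exponentiating its integral gives
$\operatorname{Res}_{D_i}\omega=\dlog u_i$ with $u_i\in\IC(D_i)^*$. Double
residues change sign when their order is reversed, so
$\sum\operatorname{div}u_i=0$. By (K2) the $u_i$ define a class
$u\in\CH^2(X,1)$.

Since $X$ is rationally connected, a positive multiple of its diagonal is
rationally equivalent to a multiple of $\{x\}\times X$ plus a cycle
supported on $X\times H$, for a point $x$ and a divisor $H$ \cite{BS}. Let
these correspondences act on $u$, with rational coefficients. The first
factors through $\CH^2(\{x\},1)=0$. The second factors through
$\CH^1(\wt H,1)$, where $\wt H$ is a resolution of $H$, and this group
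consists of locally constant functions. So a positive multiple of $u$ is
represented by constants on divisors.

By (K2) there are therefore $M>0$ and $\xi\in K_2(F)$ such that
$\partial_{D_i}\xi$ is a constant times $u_i^M$, and all the other tame
symbols of $\xi$ on $X$ are constant. For a suitable sign,
$M\omega\pm\rho(\xi)$ then has no poles on $X$. It vanishes because
$H^0(X,\Omega^2)=0$. Hence $\omega$ is of $K_2$ type.
\end{proof}

For general $Y$ one expects a logarithmic two-form to be of $K_2$ type
whenever its periods on a small enough Zariski open subset lie in
$(2\pi i)^2\IQ$. This is Beilinson's Hodge conjecture for $K_2$ at the
generic point (statement (S3) of \cite{JL}, with $r=m=2$). By Theorem A it
is equivalent to asking that every such form be induced, up to scale, from
the character varieties of any one type allowed there.

\section{Poles of High Order}\label{sn: high}

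To prove Theorem B we replace relations in the stable Steinberg group by
polynomial loops in $\SL_2$. Three published results are needed.

\smallskip
\noindent(H1). The map $\SL_2\to K(\IZ(2),3)$ given by the fundamental
class in motivic cohomology is a rational $\IA^1$-weak equivalence over
$\IC$. Thus it induces isomorphisms on $\IA^1$-homotopy sheaves tensored
with $\IQ$ (Asok--Fasel--Hopkins \cite{AFH}).

\noindent(H2). For smooth affine $Y$, the space of maps from $Y$ to
$\SL_2$ in $\IA^1$-homotopy theory is weakly equivalent to the simplicial
group $\SL_2(A[\Delta^\bullet])$ (Asok--Hoyois--Wendt \cite{AHW}).

\noindent(H3). Let $G$ be as in Theorem B. If $\gamma\in G(A[t])$ and
$\gamma(0)=1$, then $\gamma$ is a product of elements of $U_+(A[t])$ and
$U_-(A[t])$. This is the homotopy invariance of the unstable $K_1$ functor
of $G$ on regular algebras (Stavrova \cite{St}).
\smallskip

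Embed $\SL_2$ in $G$ using a root, and rescale $(\,,)$ by a rational number
so that it restricts to the trace form.

\begin{lem}\label{lem: loop}
Under the hypotheses of Theorem B there are $M>0$ and
$\gamma\in\SL_2(A[t])$, with $\gamma(0)=\gamma(1)=1$, such that $M\omega$
is cohomologous to $\pm\int_0^1\gamma^*\eta$ on a dense open subset of
$Y$.
\end{lem}

\begin{proof}
We may assume $\omega=\rho(\xi)$ with $\xi$ as in \eqref{eq: tame}. After
passing to a power of $\xi$ the divisors $D_j$ are principal, say
$D_j=\operatorname{div}f_j$. Multiplying $\xi$ by the symbols
$\{c_j,f_j\}^{\pm1}$ kills its tame symbols and does not change
$\rho(\xi)$. So by (K2) we may assume that $\xi$ comes from a class
$\zeta\in\CH^2(Y,2)=H^2(Y,\IZ(2))$.

Next we claim that the map
\begin{equation}\label{eq: pi1}
\pi_1\operatorname{Map}(Y,\SL_2)\longrightarrow
\pi_1\operatorname{Map}(Y,K(\IZ(2),3))=H^2(Y,\IZ(2))
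\end{equation}
is an isomorphism after tensoring with $\IQ$. Let $\mathcal X$ be either
of the two targets. It is a connected $H$-space, so its Postnikov stages
$\mathcal X_q$ form a tower of principal fibrations. Write $\Pi_q$ for its
homotopy sheaves and $\pi_{i,q}$ for
$\pi_i\operatorname{Map}(Y,\mathcal X_q)$. For $i\ge1$ there are natural
exact sequences of abelian groups
$$\pi_{i+1,q-1}\to H^{q-i}(Y,\Pi_q)\to\pi_{i,q}\to\pi_{i,q-1}\to
H^{q-i+1}(Y,\Pi_q).$$
Nisnevich cohomology commutes with $\otimes\,\IQ$ and vanishes above degree
$d$. The claim follows from (H1), the five lemma and induction on $q$.

By (H2) a multiple $M\zeta$ is thus the image under \eqref{eq: pi1} of a
polynomial loop $\gamma$. Now pass to singular cohomology. The fundamental
class becomes a generator of $H^3(\SL_2(\IC),(2\pi i)^2\IZ)$, namely
$\pm[\eta]$. So $M\zeta$ becomes the class of $\pm\int_0^1\gamma^*\eta$. On
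a small open set $\zeta$ is a sum of products of two units, and there it
becomes the class of $\pm\rho(\xi)$ by \eqref{eq: rho}.
\end{proof}

\begin{proof}[Proof (of Theorem B)]
Use (H3) to write $\gamma=u_r\cdots u_1$ with $u_j\in U_\pm(A[t])$. Define
a two-form $\Omega$ on $Y\times\IA^1$ by
$(\gamma,\Omega)=\wh u_r\cdots\wh u_1$. Since $u_j^*\eta=0$ we have
$d\Omega=\gamma^*\eta$. Hence
$$\omega':=\Omega\vert_{t=1}-\Omega\vert_{t=0}$$
is cohomologous to $\pm\int_0^1\gamma^*\eta$. On the other hand $\omega'$ is
the two-form of the relation
\begin{equation}\label{eq: long}
u_r(1)\cdots u_1(1)\,u_1(0)^{-1}\cdots u_r(0)^{-1}=1 .
\end{equation}
By inserting factors $1$, any such relation may be written as
$S_{2k-2}\cdots S_1=1$ with each original factor a separate Stokes
multiplier. So $\omega'$ is of $K_2$ type by Proposition
\ref{prop: necessary}.

On a small open set $\omega'$ and $M\omega$ are both combinations of
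products of $\dlog$ of units, so they have logarithmic poles on any normal
crossing compactification of it. Such forms are determined by their
cohomology classes \cite{De}. Lemma \ref{lem: loop} therefore gives
$\omega'=\pm M\omega$. Either sign can be achieved by inverting
\eqref{eq: long}, and repeating the relation clears any denominator
introduced by rescaling $(\,,)$.

Now append to \eqref{eq: long} the cancelling pairs
$x_{\beta}(1)x_{\beta}(-1)$ of root elements, for every simple root $\beta$
and its negative. Fix a simple root $\alpha$, and append also
$x_\alpha(f)x_\alpha(-f)$ for each $f$ in a finite set of generators of
$A$. The form is unchanged, and we obtain a map from $Y$ to
$$\cM=\{S_{2k-2}\cdots S_1=1\}/T .$$
At each point of $Y$ the Stokes multipliers have a nonzero coordinate of
weight $\beta$, and one of weight $-\beta$, for every simple root $\beta$.
So the $T$-orbit is closed, its stabiliser is the centre, and the image
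lies in $\cM^\circ$. Each generator $f$ is the product of a coordinate of
weight $\alpha$ and one of weight $-\alpha$, so the map is a closed
embedding.
\end{proof}

\appendix
\section{Tame Symbol Calculation}

We construct the relation used in Proposition \ref{prop: exists}. The idea
is to let the formal monodromy act on $\cO(D_j)$ by $c_j$. Several tensor
powers of $\cO(D_j)$ are needed, in order to cancel the higher terms of the
Chern character.

\begin{lem}\label{lem: tame}
Suppose $\xi\in K_2(F)$ satisfies \eqref{eq: tame}, with the $c_j$
multiplicatively independent. Then there is a triangular relation whose
eigenvalues are as in Proposition \ref{prop: exists} and whose two-form is
$\rho(\xi')$, where $\xi'\in K_2(F)$ has the same tame symbols on $Y$ as a
positive power of $\xi$.
\end{lem}

\begin{proof}
Put $z_0=0$ and $z_q=2^q$ for $1\le q\le d$. By Lagrange interpolation
there are integers $n_0,\dots,n_d$ and $M>0$ such that
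\begin{equation}\label{eq: lagrange}
\sum_{q=0}^dn_q\,\varphi(z_q)=M\varphi'(0)
\end{equation}
for all polynomials $\varphi$ of degree at most $d$. For $q\ge1$ they are
$$n_q=\frac M{z_q}\prod_{i\ne0,q}\frac{z_i}{z_i-z_q}.$$
The $2$-adic valuation of $n_q/M$ is $-q+\sum_{i>q}(i-q)$, which decreases
strictly with $q$. So no nonempty subset of $n_1,\dots,n_d$ has sum zero.

Let $h$ be the automorphism of $V_0=\bigoplus_{j,q}\cO(z_qD_j)$ which acts
on the $(j,q)$ summand by $c_j^{n_q}$. The summands with $q\ge1$ will be
$L_1,\dots,L_r$, and those with $q=0$ are counted among the trivial ones.
By the previous paragraph and the independence of the $c_j$, the
eigenvalues of $h$ have the required property. Also $\det h=1$, since
$\sum n_q=0$.

By \eqref{eq: lagrange} the Chern character of the class
$[V_0,h]\in K_1(A)$ is
$$\sum_{j,q}n_q\;c_j\cup\exp(z_q[D_j])=M\sum_jc_j\cup[D_j].$$
This vanishes by (K2) and \eqref{eq: tame}. So the class is torsion by
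(K1). After multiplying $M$ and the $n_q$ by a common positive integer it
is zero.

Choose an isomorphism $V_0\oplus Q\cong\cO^s$, and let $h'\in\GL_s(A)$
correspond to $h\oplus1$. After increasing $s$, the matrix $h'$ is a
product of elementary matrices. By Whitehead's lemma the automorphism
$h\oplus h'^{-1}$ of $V_0\oplus\cO^s\cong V_0\oplus V_0\oplus Q$ is a
product of block unitriangular ones. Writing $h$ also for $h\oplus1$, we
obtain a triangular relation
$$u_l\cdots u_1h=1$$
on $V_0\oplus\cO^s$, with each $u_i$ unitriangular. Add one more trivial
summand, on which the relation acts trivially.

A choice of nonzero rational section of each summand turns the $u_i$ into
matrices over $F$. Lift them and $h$ to $\St(F)$ as in Proposition
\ref{prop: necessary}. The product $\wt u_l\cdots\wt u_1\wt h$ is an element
of $K_2(F)$, and $\rho$ takes it to the two-form of the relation. Let $\xi'$
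be the element obtained from the canonical sections $1$.

Suppose the sections are rescaled, so that the $u_i$ are conjugated by
$f=\diag(f_a)$. Using the spare summand we may assume $\det f=1$.
Conjugation by a lift $\wt f$ takes $\wt u_i$ to the lift of $fu_if^{-1}$,
and $[\wt f,\wt h]=\prod_a\{f_a,h_{aa}\}$ \cite[\S\S8--9]{Mi}. So the element
of $K_2(F)$ is multiplied by $\prod_a\{f_a,h_{aa}\}^{-1}$.

Let $E\subset Y$ be a prime divisor with local equation $\pi$. Rescale the
section of $\cO(z_qD_j)$ by $\pi^{-z_q\ord_ED_j}$, so that it becomes a
generator over the local ring of $E$. The new element comes from $K_2$ of
that local ring, and so has trivial tame symbol along $E$. Since
$\sum_qn_qz_q=M$ we conclude that
$$\partial_E\xi'=\prod_{j,q}c_j^{\,\pm n_qz_q\ord_ED_j}
=(\partial_E\xi)^{\pm M},$$
with a sign independent of $E$. If the sign is negative, invert the
relation.
\end{proof}

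\end{document}
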